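\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib,setspace}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Multidimensional Sequential Screening\\ via a Single Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Gao's theorem that a multi-good monopolist should sell separate options when valuations are commonly ordered, regular, and have invariant dependencies. Pair each buyer with a twin whose initial type is a fraction $\epsilon$ closer to the top in rank and whose valuations sit at the same percentiles. Twins can imitate, and they are distributed like the top $1-\epsilon$ of the population. These two facts and Fatou's lemma bound information rents in every mechanism, and the options menu meets the bound. The argument uses no envelope theorem, payment formula for general mechanisms, or divergence theorem. It also covers singular distributions and moving supports.
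\end{abstract}

\onehalfspacing

\section{Introduction}

A warehouse club collects a membership fee and then prices each item on its own. Static theory suggests that a seller of many goods should bundle them. Why does a seller who contracts early have no use for bundles?

\cite{Gao} answers this question in a model where the buyer signs a contract knowing a one-dimensional type and learns a vector of valuations afterwards. Under three assumptions, the best mechanism charges an upfront fee for the right to buy each good at its own strike price. Checking that this menu is feasible is a routine calculation. The substance of the theorem is that no other mechanism earns more, however it uses bundles and lotteries.

Existing arguments for this upper bound first determine what every type pays in every incentive-compatible mechanism. I show that this step can be skipped. The seller cares only about the \emph{average} information rent, and needs only a \emph{lower bound} on it. One deviation supplies that bound.

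The intuition is as follows. Move every buyer a fraction $\epsilon$ of the way to the top of the type ranking. Each promoted buyer could behave as before, so their rent rises by at least the increase in the value of what they used to receive. But the promoted population is just the original one with its bottom $\epsilon$ removed. Since nobody earns a negative rent, the average rent rises by a factor of at most $1/(1-\epsilon)$. The average rent must therefore have been large to begin with. Letting $\epsilon\to0$ gives exactly the virtual-value bound.

Section \ref{example} runs the argument in an example, and Section \ref{related} compares it with earlier proofs. Section \ref{model} states the model. Section \ref{decoupling} proves the theorem under Gao's assumptions, including the formulas for prices and fees. Section \ref{relax} drops the assumptions on the density of valuations, and Section \ref{discussion} concludes.

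\subsection{Illustrative Example}\label{example}

Let the type $\gamma$ be uniform on $[0,1]$ and let two goods be worth $\theta^j=\gamma+\eta^j$. The shock $(\eta^1,\eta^2)$ is independent of $\gamma$ and has marginals uniform on $[-1,1]$, coupled in any way. The case $\eta^2=-\eta^1$ is Gao's opening example with units doubled.

Suppose that, for each $a\in[0,1]$, a fee of $a^2$ buys the right to purchase each good at price $1-a$. Type $\gamma$ gets $\gamma^2-(\gamma-a)^2/2$ from contract $a$ and so picks $a=\gamma$. Revenue is $\E[\gamma^2+2\gamma(1-\gamma)]=2/3$.

Can anything do better? Take any mechanism, with allocation $q$ and interim utility $U\geq0$, and put $\gamma_\epsilon=\gamma+\epsilon(1-\gamma)$. At the same shock, type $\gamma_\epsilon$ values each good $\epsilon(1-\gamma)$ more than type $\gamma$ does, and can copy that type's reports. Since $\gamma_\epsilon$ is uniform on $[\epsilon,1]$,
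$$\frac{\E[U(\gamma)]}{1-\epsilon}\geq \E[U(\gamma_\epsilon)]\geq \E[U(\gamma)]+\epsilon\,\E[(1-\gamma)(q^1+q^2)].$$
Rearranging and letting $\epsilon\to0$ gives $\E[U]\geq\E[(1-\gamma)(q^1+q^2)]$. Revenue is surplus less rent, so it is at most
$$\sum_j\E\big[q^j(\theta^j-(1-\gamma))\big]\leq\sum_j\E\big[(2\gamma-1+\eta^j)^+\big]=2\,\E[\gamma^2]=2/3.$$
The general upper bound is this calculation written in percentiles.

\section{Related Literature}\label{related}

The closest work is \cite{Gao}, to whom the model and Theorem \ref{main} are due. That proof applies the envelope theorem in each period, solves for transfers, and interchanges integrals to express revenue through the buyer's utility function. To return to allocations, it verifies a continuity equation by differentiating the copula density, applies the divergence theorem, and shows that the boundary terms vanish.

A shorter proof can be assembled from the dynamic screening literature. One writes valuations as functions of the type and an independent shock \citep{ES07,ES17,PST}, and considers a buyer who misreports the type and then behaves as the reported type would at the same shock. \cite{BS} call such deviations consistent. Gao's Propositions 4 and 5 follow this route, and it is the simplest one I know of. It still passes through the envelope theorem \citep{MS}: one shows that interim utility in an arbitrary mechanism is absolutely continuous, differentiates it under the expectation, and integrates back to a payment formula. I borrow the coupling and the consistent deviation from this literature. What I add is inequality \eqref{top} below, which together with Fatou's lemma replaces that whole chain. The verification of the menu in Lemma \ref{menu} is the standard one for a single good \citep{CL,PST}.

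The method also has relatives in static design. Virtual values come from \cite{Myerson}, and their description in quantile space from \cite{BR}. \cite{Armstrong} computes rents along rays in the type space. \cite{BBM} bound first-price auction revenue using one family of aggregated deviations. \cite{CDW} bound revenue on finite type spaces by weighted sums of incentive constraints, and inequality \eqref{key} is a weak-duality bound of that kind, with the weights chosen so that the sum needs no computation. I am not aware of an earlier use of this rescaling of ranks in sequential screening.

Finally, other work explains simple menus on different grounds. \cite{Carroll} obtains separate sales from robustness to correlation, and \cite{Yang} uses a non-Myersonian method to find conditions under which a nonrefundable price solves single-good sequential screening.

\section{Model}\label{model}

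The environment is that of \cite{Gao}. A seller has $n$ goods. The buyer first learns $\gamma\in\Gamma=[\underline\gamma,\overline\gamma]$, which has distribution $G$ and density $g>0$. After signing, the buyer learns $\theta\in\Theta=\prod_j[\underline\theta^j,\overline\theta^j]$, which has distribution $F(\cdot|\gamma)$ and a density $f>0$ that is continuously differentiable in $(\gamma,\theta)$. The $j$th marginals are $F^j$ and $f^j$, and $F^j_\gamma=\partial F^j/\partial\gamma$.

A mechanism consists of measurable rules for the allocation $q(\gamma,\theta)\in[0,1]^n$ and the payment $t(\gamma,\theta)=t_1(\gamma)+t_2(\gamma,\theta)$. A truthful buyer has interim utility
$$U(\gamma)=\E[q(\gamma,\theta)\cdot\theta-t(\gamma,\theta)\mid\gamma].$$
The mechanism is \emph{feasible} if, for all $\gamma,a\in\Gamma$ and $\theta,\theta'\in\Theta$,
\begin{align*}
&U(\gamma)\geq\E\Big[\max_{\theta''}\{q(a,\theta'')\cdot\theta-t(a,\theta'')\}\,\Big|\,\gamma\Big];\tag{IC1}\\
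&q(\gamma,\theta)\cdot\theta-t(\gamma,\theta)\geq q(\gamma,\theta')\cdot\theta-t(\gamma,\theta');\tag{IC2}\\
&U(\gamma)\geq0.\tag{IR}
\end{align*}
Given IC2, this form of IC1 is equivalent to Gao's. The seller maximizes revenue, $\E[t]=\E[q\cdot\theta]-\E[U]$, over feasible mechanisms.

\subsection{Sufficient Assumptions}

Let $\phi=(\phi^1,\dots,\phi^n)$ be the vector of virtual values,
$$\phi^j(\gamma,\theta^j)=\theta^j+\frac{F^j_\gamma(\theta^j|\gamma)}{f^j(\theta^j|\gamma)}\,\frac{1-G(\gamma)}{g(\gamma)}.$$
It is integrable, since $F^j_\gamma/f^j$ is bounded and $\E[(1-G)/g]=\int_\Gamma(1-G)<\infty$. Gao's assumptions are:
\begin{enumerate}
\item[A1.] Commonly-Ordered: $F^j_\gamma\leq0$ for every $j$.
\item[A2.] Sequential Regularity: every $\phi^j$ is nondecreasing in both arguments.
\item[A3.] Invariant Dependencies: the vector of percentiles $(F^j(\theta^j|\gamma))_{j}$ has the same conditional law for every $\gamma$.
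\end{enumerate}

\section{Decoupling by Imitation}\label{decoupling}

\begin{theorem}[Optimality of Separate Sales; \citealp{Gao}]\label{main}
Assume A1--A3. Running each good's optimal sequential screening mechanism separately maximizes revenue. A buyer who reports $\gamma$ may purchase good $j$ at the price\footnote{The minimum is over $[\underline\theta^j,\overline\theta^j]$, where $\phi^j(\gamma,\cdot)$ is continuous. If the set is empty, put $p^j(\gamma)=\overline\theta^j$.}
$$p^j(\gamma)=\min\{p:\phi^j(\gamma,p)\geq0\},$$
in return for the upfront fee
$$t_1(\gamma)=\sum_{j=1}^n\left[\int_{p^j(\gamma)}^{\overline\theta^j}\big(1-F^j(x|\gamma)\big)\,dx+\int_{\underline\gamma}^{\gamma}\int_{p^j(s)}^{\overline\theta^j}F^j_\gamma(x|s)\,dx\,ds\right].$$
\end{theorem}

The proof has two steps: a lower bound on rents in every feasible mechanism (Lemma \ref{rent}), and a check that the menu meets it (Lemma \ref{menu}). The first is derived in full here. The second is a direct calculation, given in the Appendix.

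The first step: Bounding rents. Fix a feasible mechanism with $\E[U]<\infty$ and some $\epsilon\in(0,1)$. Define the \emph{twin} $(\gamma_\epsilon,\theta_\epsilon)$ of $(\gamma,\theta)$ by
\begin{equation}\label{twin}
G(\gamma_\epsilon)=G(\gamma)+\epsilon\,(1-G(\gamma)),\qquad F^j(\theta^j_\epsilon|\gamma_\epsilon)=F^j(\theta^j|\gamma)\quad\text{for all }j.
\end{equation}
These equations have unique solutions because the distribution functions are continuous and strictly increasing. The twin has three properties.
\begin{enumerate}
\item[(a)] $\gamma_\epsilon$ has the law of $\gamma$ conditional on $G(\gamma)\geq\epsilon$, because $G(\gamma_\epsilon)$ is uniform on $[\epsilon,1]$.
\item[(b)] Given $\gamma$, the vector $\theta_\epsilon$ has law $F(\cdot|\gamma_\epsilon)$, because its percentiles have the common law of A3 and percentiles determine valuations.
\item[(c)] $\theta_\epsilon\geq\theta$ by A1, and $(\theta_\epsilon-\theta)/\epsilon\to\theta-\phi$ almost surely as $\epsilon\to0$. Indeed, differentiating \eqref{twin} at $\epsilon=0$ gives\footnote{Continuity of $g$ is not needed. For almost every $\gamma$ we have $G'(\gamma)=g(\gamma)>0$, and then $G^{-1}$ is differentiable at $G(\gamma)$.}
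$$\frac{d\gamma_\epsilon}{d\epsilon}=\frac{1-G}{g},\qquad\frac{d\theta^j_\epsilon}{d\epsilon}=-\frac{F^j_\gamma}{f^j}\,\frac{1-G}{g}=\theta^j-\phi^j.$$
\end{enumerate}
By (a) and IR,
\begin{equation}\label{top}
\E[U(\gamma)]\geq\E[U(\gamma)\one\{G(\gamma)\geq\epsilon\}]=(1-\epsilon)\,\E[U(\gamma_\epsilon)].
\end{equation}
The twin can report $\gamma$ and then $\theta$. By (b) and IC1, for every $\gamma$,
\begin{equation}\label{mimic}
U(\gamma_\epsilon)\geq\E[q(\gamma,\theta)\cdot\theta_\epsilon-t(\gamma,\theta)\mid\gamma]=U(\gamma)+\E[q(\gamma,\theta)\cdot(\theta_\epsilon-\theta)\mid\gamma].
\end{equation}
Substitute \eqref{mimic} into \eqref{top}, subtract $(1-\epsilon)\E[U]$, and divide by $\epsilon$:
\begin{equation}\label{key}
\E[U]\geq(1-\epsilon)\,\E\left[q(\gamma,\theta)\cdot\frac{\theta_\epsilon-\theta}{\epsilon}\right].
\end{equation}
By (c), the integrand is nonnegative and converges almost surely to $q\cdot(\theta-\phi)$. Fatou's lemma along $\epsilon=1/k$ now proves the following, which is trivial if $\E[U]=\infty$.

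\begin{lemma}\label{rent}
Under A1 and A3, every feasible mechanism satisfies $\E[U]\geq\E[q\cdot(\theta-\phi)]$.
\end{lemma}

The allocation in \eqref{key} is always evaluated at the original point $(\gamma,\theta)$. Only the primitives vary with $\epsilon$, which is why no continuity or differentiability of the mechanism has to be established.

The second step: Meeting the bound. The menu in Theorem \ref{main} allocates according to $q_*^j=\one\{\theta^j\geq p^j(\gamma)\}$ and charges $t_2=\sum_jp^j(\gamma)q^j_*$ in period two. Let $U_*$ be its interim utility.

\begin{lemma}\label{menu}
Under A1 and A2, the menu is feasible and $\E[U_*]=\E[q_*\cdot(\theta-\phi)]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rent}, every feasible mechanism earns
$$\E[q\cdot\theta]-\E[U]\leq\E[q\cdot\phi]\leq\sum_j\E[(\phi^j)^+].$$
For the menu, the first inequality is an equality by Lemma \ref{menu}. So is the second, because A2 gives $q^j_*=\one\{\phi^j\geq0\}$ almost surely. The menu is therefore optimal. It is the sum of $n$ single-good menus, and the case $n=1$, where A3 is automatic, shows that each is optimal for its own good.
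\end{proof}

The same display shows that every optimal mechanism almost surely allocates good $j$ when $\phi^j>0$ and withholds it when $\phi^j<0$. Also, A2 enters only through the facts that $\phi^j(\gamma,\cdot)$ crosses zero at $p^j(\gamma)$ and that $p^j$ is nonincreasing. The proof thus covers Gao's variant in which monotonicity in $\theta^j$ is weakened to single crossing.

\section{Robustness to Violations of Smoothness}\label{relax}

The example in Section \ref{example} has a support that moves with $\gamma$ and may have no joint density, so it lies outside Section \ref{model}. The proof handles it anyway, since it only needs twins that satisfy (a)--(c).

Keep $\Gamma$ and $G$, let $\Theta=\mathbb{R}^n$, and suppose $\theta=v(\gamma,Z)$ for a measurable $v$ and an arbitrary shock $Z$ independent of $\gamma$. Assume that each $v^j(\cdot,z)$ is nondecreasing and continuously differentiable, and that $v(\gamma,Z)$ is integrable for every $\gamma$. Virtual values are now $\phi^j=\theta^j-v^j_\gamma(\gamma,Z)(1-G(\gamma))/g(\gamma)$.

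\begin{proposition}[Arbitrary Shocks]\label{shocks}
Suppose there are nonincreasing functions $p^j:\Gamma\to\mathbb{R}$ such that, almost surely, $\phi^j\geq0$ when $\theta^j>p^j(\gamma)$ and $\phi^j\leq0$ otherwise. Then a menu of separate options with strike prices $p^j$ is optimal, and it earns $\sum_j\E[(\phi^j)^+]$.
\end{proposition}

For instance, let $\theta^j=u^j(\gamma)+Z^j$ with $u^j$ smooth, increasing and concave, $Z$ integrable, and $(1-G)/g$ nonincreasing, as in Gao's Example 1. Then $p^j=u^j_\gamma\,(1-G)/g$ satisfies the hypothesis, whatever the joint law of the shocks.

\section{Discussion}\label{discussion}

The proof isolates the role of invariant dependencies. The assumption is used once, in (b), to say that holding every percentile fixed turns one type's valuations into another's. The twin's advantage in good $j$ then depends only on $\gamma$ and $\theta^j$, so the rent bound is a sum across goods. When the copula changes with the type, another coupling is needed, and the twin's advantage in one good may depend on the valuations of the others. Finding couplings that give a tight bound in that case is a natural next question.

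\appendix
\section*{Appendix A: Omitted Proofs}

\subsubsection*{PROOF OF LEMMA \ref{menu}}
\begin{proof}
Posted prices satisfy IC2. Before the fee, contract $a$ is worth
$$w(\gamma,a)=\sum_j\E[(\theta^j-p^j(a))^+\mid\gamma]=\sum_j\int_{p^j(a)}^{\overline\theta^j}\big(1-F^j(x|\gamma)\big)\,dx$$
to type $\gamma$. Its derivative in the type is
$$m(s,a)=-\sum_j\int_{p^j(a)}^{\overline\theta^j}F^j_\gamma(x|s)\,dx.$$
By A2 each $p^j$ is nonincreasing, so by A1 the function $m$ is nonnegative and nondecreasing in $a$. The fee is $t_1(a)=w(a,a)-\int_{\underline\gamma}^a m(s,s)\,ds$. Hence $U_*(\gamma)=\int_{\underline\gamma}^\gamma m(s,s)\,ds\geq0$, which is IR. The loss from choosing contract $a$ is
$$U_*(\gamma)-\big[w(\gamma,a)-t_1(a)\big]=\int_a^\gamma\big[m(s,s)-m(s,a)\big]\,ds.$$
This is nonnegative whether $a<\gamma$ or $a>\gamma$, which is IC1. Finally, Fubini's theorem and the identity $-(1-G)F^j_\gamma=(\theta^j-\phi^j)f^jg$ give
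\[\E[U_*]=\int_\Gamma(1-G(s))\,m(s,s)\,ds=\E[q_*\cdot(\theta-\phi)].\qedhere\]
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{shocks}}
\begin{proof}
By monotonicity, $\theta$ lies between the integrable vectors $v(\underline\gamma,Z)$ and $v(\overline\gamma,Z)$, and $0\leq\E[\theta^j-\phi^j]\leq\E[v^j(\overline\gamma,Z)-v^j(\underline\gamma,Z)]$. So $\theta$ and $\phi$ are integrable. Define $\gamma_\epsilon$ as in \eqref{twin} and put $\theta_\epsilon=v(\gamma_\epsilon,Z)$. Property (a) is unchanged, (b) follows from independence, and (c) follows from monotonicity and the chain rule. The derivation of Lemma \ref{rent} therefore applies, and revenue is at most $\sum_j\E[(\phi^j)^+]$.

For the menu, let $q^j_*=\one\{\theta^j>p^j(\gamma)\}$ and
$$w(\gamma,a)=\sum_j\E\big[(v^j(\gamma,Z)-p^j(a))^+\big],\qquad m(s,a)=\sum_j\E\big[v^j_\gamma(s,Z)\one\{v^j(s,Z)>p^j(a)\}\big],$$
with expectations taken over $Z$. Then $m$ is nonnegative and nondecreasing in $a$. Integrating in the type for each $Z$ and applying Fubini's theorem gives $w(\gamma,a)-w(a,a)=\int_a^\gamma m(s,a)\,ds$. With the fee $t_1(a)=w(a,a)-\int_{\underline\gamma}^a m(s,s)\,ds$, feasibility follows as in Lemma \ref{menu}, and again
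$$\E[U_*]=\int_\Gamma(1-G(s))\,m(s,s)\,ds=\E[q_*\cdot(\theta-\phi)].$$
The menu thus earns $\E[q_*\cdot\phi]$, which equals $\sum_j\E[(\phi^j)^+]$ by hypothesis.
\end{proof}

\end{document}
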